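# Operator dimension and the mass bounds for baryogenesis from particle decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryogenesis from decays is thought to require a mass above about 80 TeV if the heavy particles are non-degenerate, start with zero density and decay into massless states. We derive a model-independent upper limit on the baryon asymmetry, valid for any number of mediators and flavors. It shows that the 80 TeV scale is a property of washout operators of dimension below $13/2$. In the inert doublet model we prove that $M_1>2.0$ TeV when the $\Delta L=2$ amplitude is given by a contact operator of any one dimension. We also show analytically that $M_1=3.0$ TeV is reached, both in that limit and with four perturbative singlets whose couplings are tuned.

## 1 Introduction

The baryon density of the Universe, $Y_B^{\rm obs}\simeq8.7\times10^{-11}$ in units of the entropy density, is not explained by the Standard Model. A simple explanation is the CP-violating decay of a heavy particle, and its testability depends on how light that particle can be. The main obstacle is unitarity. A CP asymmetry needs on-shell rescattering of the decay products [1], and the same rescattering erases the asymmetry in the plasma.

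Racker [2] quantified this with a numerical scan of the inert doublet model (IDM) [3] with two singlets. For non-degenerate singlets, massless decay products and zero initial density he found $M_1\gtrsim80$ TeV, and argued that other models should stay well above 10 TeV. Domínguez and Racker [4] obtained at least as high a bound for three-body decays. They concluded that masses below $10^4$–$10^5$ GeV need a degeneracy, an additional production mechanism or massive decay products. The lower masses found in the IDM use these ingredients: about 10 TeV with a thermal initial density [5], and 1.3 (2.5) TeV with a massive inert doublet and thermal (zero) initial density [2,6].

We replace the scan by an inequality, and use it to find when the bound can be lowered without any of those ingredients and by how much. Two earlier ideas enter. Hambye et al. [7] observed that cancellations among heavier singlets can raise the CP asymmetry without raising the dimension-five washout. They assumed a value for the efficiency and did not include the washout from higher-dimension operators, which is what sets the scale here. The steep temperature dependence of such washouts is known in other settings [8].

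Section 2 contains the inequality, the lower bound and an example close to it. Section 3 treats other models, Sec. 4 discusses neutrino masses and tuning, and Sec. 5 concludes. Rates and estimates of the heavy-particle density are derived in the appendix.

## 2 Mass bounds in the inert doublet model

Majorana singlets $N_i$ couple with strength $\lambda_{\alpha i}$ to the lepton doublets $\ell_\alpha$ and the inert doublet $H_2$. The asymmetry is produced by $N_1$. Our conventions and approximations are the following.

- We keep the conditions of the 80 TeV bound. The heavier singlets have $M_j\ge3M_1$, $H_2$ is massless, and $N_1$ is produced only by inverse decays.
- As in [2], we use Boltzmann equations (BEs) with leading-order vacuum rates, Maxwell–Boltzmann averages and kinetic equilibrium. They are linear in the asymmetries. Quantum statistics is kept in the relation between charges and chemical potentials.
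- Except in Sec. 4, the quartic coupling $\lambda_5$ equates the chemical potentials of the two scalar doublets.
- Sphalerons freeze out at $T_{sfo}=130$ GeV. We write $z=M_1/T$ and $z_s=M_1/T_{sfo}$. The Hubble rate is $H=T^2/M_*$, with $M_*=6.99\times10^{17}$ GeV for $g_*=110.75$.
- The $N_1$ density is $Y_{N_1}=Y_0\,n(z)$, with $Y_0=45/(\pi^4g_*)=4.17\times10^{-3}$ and $n_{eq}=z^2K_2(z)/2$. The decay parameter is $\kappa=\Gamma_1/H(T=M_1)$.

All numbers below follow from elementary integrals and tabulated Bessel functions.

### 2.1 CP asymmetry versus washout

This subsection is not specific to the IDM. Consider a self-conjugate particle $X$ of mass $M$ and spin $J$, with $g_X=2J+1$. It decays into two-body channels $a$ with tree amplitudes $d_a$, normalized to $\sum_a|d_a|^2=1$. Each channel carries a vector $\mathbf q_a$ of slowly violated charges. In the IDM these are the $B/3-L_\alpha$.

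Write the rescattering matrix in the partial wave $J$ as $S=1+2i\,t(E)$, omitting $X$ exchange. At leading order $t$ is Hermitian. By Watson's theorem [9], the decay amplitudes become $d_a+i\sum_bt_{ab}(M)d_b$. The tree rates produce no net charge, and ${\rm Im}(d_a^*t_{ab}d_b)$ is antisymmetric in $a,b$. The charge produced per decay is therefore

$$\boldsymbol\epsilon=-\sum_{a,b}(\mathbf q_a-\mathbf q_b)\,{\rm Im}\left[d_a^*\,t_{ab}(M)\,d_b\right].\tag{2.1}$$

The same partial wave contributes $32\pi g_X|t_{ab}|^2$ to the reduced cross section for $a\to b$. By Eq. (A.1), the reaction density obeys

$$\gamma_{ab}\ge\frac{g_XT^4}{\pi^3}\int_0^\infty d\zeta\,\zeta^2K_1(\zeta)\,|t_{ab}(\zeta T)|^2 .\tag{2.2}$$

Other reactions with the same charge transfer may be included in $\gamma_{ab}$, provided each is counted once.

Let $\mathbf x$ be the chemical potentials of the charges divided by $T$, and let $x_a=\mathbf q_a\cdot\mathbf x$. The asymmetries are $\mathbf Y=(T^3/s_e)\,\chi\,\mathbf x$. Here $s_e$ is the entropy density and $\chi$ is the susceptibility matrix, which is symmetric, positive and taken to be constant. The BEs are

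$$\dot{\mathbf Y}=-\boldsymbol\epsilon\,\dot Y_X-\frac1{2s_e}\sum_{a,b}\gamma_{ab}(\mathbf q_a-\mathbf q_b)(x_a-x_b)-\frac1{s_e}W\mathbf x .\tag{2.3}$$

The matrix $W$ contains all remaining washouts, including inverse decays, and is positive semidefinite by detailed balance. The baryon asymmetry is $Y_B=\mathbf v\cdot\mathbf Y$ for a fixed vector $\mathbf v$.

Since (2.3) is linear, we may consider the source due to any symmetric set $P$ of ordered pairs $(a,b)$. Define

$$f=\sum_P|d_a|^2|d_b|^2\le1,\qquad \chi_B=\mathbf v^T\chi\,\mathbf v,\qquad h(z)=\max_P\frac{g_XT^4|t_{ab}(M)|^2}{\pi^3\gamma_{ab}} .\tag{2.4}$$

The function $h$ compares the rescattering at the decay energy with the rescattering in the plasma. Rescaling the amplitudes leaves it unchanged.

**General limit.** *If the asymmetries vanish initially, then*

$$\boxed{\;Y_B^2\le\frac{\pi^3f\chi_B}{g_X}\,\frac{M}{M_*}\int_0^{z_s}dz\;h(z)\left(\frac{dY_X}{dz}\right)^2\;}\tag{2.5}$$

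To prove this we follow $F=\mathbf x\cdot\mathbf Y$, which is proportional to the free energy stored in the asymmetries. Let $\Sigma=\sum_P|t_{ab}(M)|^2(x_a-x_b)^2$. Equation (2.1) and the Cauchy–Schwarz inequality give $|\mathbf x\cdot\boldsymbol\epsilon|\le\sqrt{f\Sigma}$. Since $\dot F=2\,\mathbf x\cdot\dot{\mathbf Y}$,

$$\dot F\le2|\dot Y_X|\sqrt{f\Sigma}-\frac{g_XT^4}{\pi^3h\,s_e}\,\Sigma\le\frac{\pi^3f\,h\,s_e}{g_XT^4}\,\dot Y_X^2 ,$$

where the last step maximizes over $\Sigma$. A second use of Cauchy–Schwarz gives $Y_B^2\le\chi_B(T^3/s_e)F$. Integrating in time, with $T^3/s_e$ constant and $\dot z/T=M/M_*$, yields (2.5).

### 2.2 Massless decay products with zero initial density

The heavier singlets enter the $\Delta L=2$ processes through

$$A_{\alpha\beta}(s)=\sum_{j\ge2}\frac{\lambda_{\alpha j}\lambda_{\beta j}M_j}{M_j^2-s}.\tag{2.6}$$

The term of order $s^k$ in its expansion corresponds to an operator of dimension $d=2k+5$. With one mediator, as in [2], the term $k=0$ is always present. With more mediators the lowest terms can cancel. Consider the contact limit in which one term dominates,

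$$A_{\alpha\beta}(s)=C_{\alpha\beta}\,(s/M_1^2)^k,\tag{2.7}$$

with $C$ an arbitrary complex symmetric matrix.

**Lower bound.** *For every $k\ge0$, every $C$ and every choice of the $\lambda_{\alpha1}$, the lepton-number-violating CP asymmetries can produce $Y_B^{\rm obs}$ only if $M_1>2.0$ TeV.*

The lepton-number-conserving CP asymmetries are left out of the source. They also vanish for the phases chosen in [2], and in the example below.

The set $P$ then consists of the pairs with opposite lepton number, so $f=1/2$. From Appendix A.1, $\chi_B=32/207$ and

$$h(z)=c_k\frac{z^{4k+2}}{\mathcal J_{4k+4}},\qquad\mathcal J_m=\int_0^\infty\zeta^mK_1(\zeta)\,d\zeta=2^{m-1}\,\Gamma\!\left(\tfrac m2\right)\Gamma\!\left(\tfrac m2+1\right).$$

The constants $c_k\le1$ are listed below. Equation (2.5) becomes

$$Y_B^2\le3.88\times10^{-21}\,z_sI,\qquad I=\int_0^{z_s}h\,n'^2\,dz ,\tag{2.8}$$

so successful leptogenesis needs $z_sI\ge1.95$. In Appendix A.2 we show that, for every $\kappa$,

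$$|n'(z)|\le\min\left(\frac{1.8}{z},\frac{160}{z^4}\right)\ \ \text{for }z\le20,\qquad\int_0^\infty z^2n'^2dz\le5.3 .\tag{2.9}$$

These estimates cover both the production and the decay of $N_1$. We use the integral estimate for $k=0$, both pointwise estimates for $k=1$, and $160/z^4$ for $k\ge2$:

| $k$ | $d$ | $c_k$ | upper limit on $I$ | required $z_s$ |
|---|---|---|---|---|
| 0 | 5 | $3/8$ | $0.125$ | $\ge15.6$ |
| 1 | 7 | $5/12$ | $0.156-0.578/z_s$ | $\ge16.2$ |
| 2 | 9 | $0.704$ | $3.40\times10^{-5}z_s^3$ | $\ge15.4$ |
| 3 | 11 | $0.735$ | $4.04\times10^{-10}z_s^7$ | $\ge16.2$ |
| 4 | 13 | $\le1$ | $3.38\times10^{-15}z_s^{11}$ | $\ge16.9$ |

The $k=1$ entry holds for $z_s\ge4.47$, and smaller $z_s$ is excluded because $I$ grows with $z_s$. For $k\ge4$, take $c_k=1$ and use $\mathcal J_{m+2}=m(m+2)\mathcal J_m$. Raising $k$ by one multiplies the limit by less than $z_s^4/232320$, which is below 1 for $z_s\le20$. Hence $z_s\ge15.4$ for all $k$, which proves the bound.

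For $k=0$ these estimates are much weaker than the scan of [2]. For $k=2$ they are close to optimal, as we now show.

### 2.3 Four non-degenerate singlets

Take $z_s=23$, so that $M_1=2.99$ TeV, and

$$(M_2,M_3,M_4)=(3,4,12)\,M_1,\qquad\lambda_{\alpha j}=\sqrt{g_j/3},\qquad(g_2,g_3,g_4)=g\,(2,-5,7),\tag{2.10}$$

with $g=0.2$. Then $(\lambda^\dagger\lambda)_{jj}=0.4,\ 1.0,\ 1.4$, well below the value 10 allowed in [2]. The couplings of $N_1$ are flavor universal, with phase $\pm\pi/4$ and $\kappa=0.01$, that is $(\lambda^\dagger\lambda)_{11}=1.1\times10^{-15}$. The sign of the phase fixes the sign of $Y_B$. The heavier singlets generate no asymmetry among themselves, since their $(\lambda^\dagger\lambda)_{ij}^2$ are real.

The couplings satisfy

$$\sum_jg_j/M_j=0,\qquad\sum_jg_j/M_j^3=0 .\tag{2.11}$$

The matrix (2.6) has rank one. In units $M_1=1$, its nonzero eigenvalue is

$$A(s)=\frac{70\,g\,s^2}{(9-s)(16-s)(144-s)}\equiv A(1)\,s^2\,\Pi(s),\qquad A(1)=8.158\times10^{-4}.$$

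By flavor symmetry the BEs reduce to one equation, whose solution is

$$Y_B=\frac8{23}\,Y_0\,\epsilon\int_0^{z_s}dz\,(-n')\,e^{-\tau(z)},\qquad\tau(z)=\int_z^{z_s}w\,\frac{dz'}{z'},\qquad w=\frac{4\gamma}{\chi_0T^3H}.\tag{2.12}$$

Here $\gamma$ is the $\Delta L=2$ reaction density and $\chi_0=23/18$. Inverse decays of $N_1$ add less than $10^{-5}$ to $\tau$ for $z\ge18$. We bound each factor in (2.12).

*CP asymmetry.* For $0<y<1$ we have $\Pi(-y)\ge\Pi(-1)>0.696$. Equation (A.2) then gives

$$\epsilon\ge\frac{A(1)}{8\pi}\left(1+\frac{0.696}{12}\right)>3.43\times10^{-5}.$$

*Washout.* Let $\Pi_0=\Pi(0)=0.8275$. For negative arguments $0<\Pi\le\Pi_0$. For $0<s<6.25$, Eq. (A.3) therefore gives

$$\hat\sigma\le\frac{s^5A(1)^2}{8\pi}\left[2\Pi^2+\tfrac13\Pi\,\Pi_0+\Pi_0^2\right]\le\frac{s^5A(1)^2}{8\pi}\left[\tfrac{13}6\Pi^2+\tfrac76\Pi_0^2\right].$$

The Taylor coefficients of $\Pi^2$ are positive. Keeping the first three and fixing a cubic term at the endpoint gives, on this interval,

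$$\Pi^2/\Pi_0^2\le1+0.362\,s+0.082\,s^2+0.103\,s^3 .$$

With the thermal weight $\zeta^{12}K_1(\zeta)$, the averages of $s$, $s^2$ and $s^3$ are $168/z^2$, $37632/z^4$ and $1.084\times10^7/z^6$. For $z\ge18$ the last bracket in the bound on $\hat\sigma$ thus averages to at most $2.655$.

The region $s>6.25$ contains the three resonances, and hence the inverse decays of $N_{2,3,4}$. There unitarity limits the resonant wave to $\hat\sigma\le16\pi$, and the crossed terms are of order one, so $\hat\sigma<100$. Its thermal weight is $\zeta^2K_2(\zeta)$ at $\zeta=2.5z\ge45$, and it adds less than $0.1\%$ to $\gamma$. For $z\ge18$ we obtain

$$w\le\frac{4\,(2.66)\,\mathcal J_{12}\,A(1)^2}{256\pi^5\chi_0}\,\frac{M_*}{M_1}\,z^{-9}<1.63\left(\frac{23}z\right)^9,\qquad\tau\le\frac{1.63}9\left[\left(\frac{23}z\right)^9-1\right].$$

*Decays.* For $18\le z\le28$, Eq. (A.9) gives $-n'\ge2.35\,\kappa^2\,\omega(z)$, where

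$$\omega(z)=\left(z-\tfrac32\right)\exp\left\{-\kappa\left[\tfrac12(z-1)^2+2\right]\right\}.$$

With the upper limit on $\tau$, the values are:

| $z$ | 18 | 19 | 20 | 21 | 22 | 23 |
|---|---|---|---|---|---|---|
| $\omega$ | 3.813 | 3.395 | 2.983 | 2.587 | 2.215 | 1.874 |
| $\tau$ | 1.463 | 0.830 | 0.456 | 0.230 | 0.089 | 0 |
| $\omega e^{-\tau}$ | 0.882 | 1.480 | 1.890 | 2.056 | 2.026 | 1.874 |

The last row samples a log-concave function. Its integral over each unit interval is therefore at least the geometric mean of the endpoint values. These means add up to $8.77$.

*Earlier times.* At $z=10$ we have $n>0.015>n_{eq}$, and $n$ stays above $n_{eq}$ afterwards. The interval $10<z<18$ thus contributes with the right sign. For $z<10$, the term $2\Pi^2\ge2\Pi_0^2$ alone gives $\tau>100$, so the opposite-sign asymmetry from $N_1$ production is erased.

Combining these bounds,

$$Y_B\ge\frac8{23}\,(4.17\times10^{-3})(3.43\times10^{-5})(2.35\times10^{-4})(8.77)>1.0\times10^{-10}.\tag{2.13}$$

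**Leptogenesis therefore succeeds at $M_1=3.0$ TeV**, a factor 27 below the bound of [2] and under the same three conditions. A smaller CP phase brings $Y_B$ down to the observed value.

The result has some margin. If $\tau$ is increased by 40%, the sum of geometric means becomes $7.56$ and $Y_B\ge8.8\times10^{-11}$.

This margin also covers the contact limit (2.7) with $k=2$, where $\Pi=1$. At equal $\epsilon$, its washout exceeds the limit used above by the factor $\frac{10/3}{2.66}\left(\frac{1.058}{13/12}\right)^2=1.20$. The smallest viable mass in the class (2.7) thus satisfies

$$2.0\ {\rm TeV}<M_{1\rm min}\le3.0\ {\rm TeV}.\tag{2.14}$$

## 3 Model (in)dependence

Consider any model of Sec. 2.1 in which $X$ starts with zero density and is produced by inverse decays. Suppose its massless decay products rescatter through operators of dimension $d\ge5$, so that $t_{ab}\propto E^{d-4}$. Equation (2.2) gives

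$$h\le z^{2d-8}/\mathcal J_{2d-6}.$$

For all $z$ and $\kappa$, Appendix A.2 gives $|n'|\le\min(1.8/z,\,80/z^3)$. The integrand of (2.5) is then integrable at $z=0$ and at most of order $z^{2d-14}$ at large $z$. For $z_s\ge1$,

$$|Y_B|\le{\rm const}\times\sqrt{\frac M{M_*}}\times\begin{cases}1,&d<13/2,\\[2pt] z_s^{\,d-13/2},&d>13/2.\end{cases}\tag{3.1}$$

The constant is independent of the couplings and of the number of mediators.

- For $d=5,6$ there is a mass bound however late the baryon number freezes out. This explains the scaling $Y_B^{\max}\propto\sqrt M$ found in [2]. The three-body model of [4] has the same scaling and a dimension-six washout, although our derivation covers only two-body channels.

- For $d\ge7$ the growth with $z_s$ is attained in the contact limit of the IDM. Choose flavor-universal couplings with $\kappa=z_s^{-2}$ and $w(z_s)=1$. Then $\epsilon\propto z_s^{\,d-9/2}\sqrt{M/M_*}$. On $z_s/2<z<z_s$, the depth $\tau$ is bounded and Eq. (A.9) gives $-n'\ge{\rm const}/z_s^3$. Production ends at $z=O(\ln z_s)$, where $\tau\to\infty$ as $z_s$ grows. Equation (2.12) then reproduces the second line of (3.1).

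- The critical dimension has a simple origin. Delaying the decay costs a factor $z^{-2}$ in abundance, while the CP asymmetry allowed by the washout grows as $z^{d-9/2}$.

Equation (2.5) also applies to a thermal initial density, which provides a check. At leading order in $1/z_s$ one has $n=e^{-\kappa z^2/2}$, and the maximum of $\int_0^{z_s}z^2n'^2dz$ over $\kappa$ is $0.28\,z_s$. For $d=5$ and $T_{sfo}=140$ GeV this gives $M_1\gtrsim2.3$ TeV. The scan of [2] found 2.5 TeV.

## 4 Neutrino masses and fine tuning

Like the 80 TeV bound, the results above concern washouts alone. The example (2.10) has some costs as a model.

- **Tuning.** The first sum rule in (2.11) must hold to about one part in $10^5$. Loops regenerate the dimension-five coefficient [10], so the sum rules must be imposed on the corrected coefficients. Loops also induce dimension-seven structures that the singlet couplings cannot cancel. With a loop factor of $4\times10^{-3}$, we estimate that they change the washout by about 10%, inside the margin of Sec. 2.3. This is an estimate, not a one-loop calculation.

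- **Flavor.** Universal couplings were chosen for simplicity and are constrained by $\mu\to e\gamma$. The heavy singlets also mediate fast flavor-changing scatterings, which equalize the lepton chemical potentials [11]. As long as they do, Eq. (2.12) holds for any common flavor direction of the couplings, including one close to $\tau$.

- **Neutrino masses.** The one-loop formula of [3] gives $m_\nu\simeq2\times10^7\lambda_5$ eV. Without a further cancellation, $\lambda_5$ must then be too small to keep the two scalar doublets in equilibrium.

The mechanism also works for such small $\lambda_5$. For $\lambda_5\to0$, Appendix A.1 gives $\chi_0=79/156$ and $Y_B=(25/79)\,Y_{B-L}$. Take $z_s=28$, $g=0.3$ and $\kappa=0.007$. The steps of Sec. 2.3 give $\epsilon\ge5.15\times10^{-5}$ and $w\le1.29\,(28/z)^9$. At $z=21,\dots,28$, the values of $\omega e^{-\tau}$ are

$$0.81,\ 1.42,\ 1.94,\ 2.26,\ 2.39,\ 2.37,\ 2.23,\ 2.04 .$$

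The geometric means add up to $13.9$, so $Y_B>1.0\times10^{-10}$ at $M_1=3.6$ TeV. The induced neutrino mass is about $0.05$ eV or less for $\lambda_5\lesssim2\times10^{-9}$. Direct searches then prevent $H_2$ from being the dark matter, and we have not attempted a fit to oscillation data.

## 5 Conclusions and outlook

Equation (2.5) limits the asymmetry from two-body decays for any flavor structure and any number of mediators. The rescattering enters only through the function $h$, which measures its energy dependence. For zero initial density and massless decay products, a mass bound independent of the sphaleron temperature follows when the washout operator has dimension five or six. For higher dimensions late decays increase the attainable asymmetry, even though fewer particles are produced.

In the IDM this lowers the minimal mass from 80 TeV to between 2.0 and 3.0 TeV for contact amplitudes. The upper value is also realized with four perturbative singlets. It is close to the masses previously obtained only with massive decay products or an extra production mechanism.

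Two questions remain open. The 2.0 TeV bound is proved for the amplitudes (2.7) and lepton-number-violating sources. For sums of operators, nearby poles or purely flavored sources, Eq. (2.5) still holds, but $h$ must be evaluated again. It would also be useful to know whether a symmetry can protect the cancellations (2.11).

## A Boltzmann equations

### A.1 Rates and susceptibilities

A reduced cross section $\hat\sigma$ gives the reaction density

$$\gamma=\frac{T^4}{32\pi^4}\int_0^\infty d\zeta\,\zeta^2K_1(\zeta)\,\hat\sigma(s=\zeta^2T^2).\tag{A.1}$$

Suppress flavor indices, and let $\theta$ be the scattering angle and $y=\cos^2(\theta/2)$. The amplitude for $\ell H_2\to\bar\ell\bar H_2$ is $\sqrt s\,\sin(\theta/2)$ times $2A(s)+A(-ys)$ for isospin 0, or times $A(-ys)$ for isospin 1. Projecting the isospin-0 amplitude $\mathcal M$ with $t=\frac1{32\pi}\int d\cos\theta\,\sin(\theta/2)\,\mathcal M$ gives

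$$t=\frac{\sqrt s\,\hat A(s)}{16\pi},\qquad\hat A(s)=A(s)+\int_0^1dy\,(1-y)A(-ys),\qquad\epsilon=\frac{M_1|\hat A(M_1^2)|}{8\pi}.\tag{A.2}$$

The last expression is the total lepton asymmetry for aligned flavors and maximal phase. The two terms of $\hat A$ reproduce the self-energy and vertex contributions of [12].

We add $\ell\ell\to\bar H_2\bar H_2$ and its conjugate, each with a factor $1/4$ for identical fields. With $\Phi(a,b)=|A(a)|^2+|A(b)|^2+{\rm Re}\,A(a)A(b)^*$,

$$\hat\sigma=\frac s{8\pi}\int_0^1dy\,\Big[4(1-y)\,\Phi(s,-ys)+2\,\Phi\big(-ys,-(1-y)s\big)\Big].\tag{A.3}$$

Evaluated with $A_{\alpha\beta}$, this gives $\gamma_{ab}$ for the pair $\{\ell_\alpha H_2,\bar\ell_\beta\bar H_2\}$. For $A\propto s^k$ we find $\hat\sigma=a_k\,s|A(s)|^2/8\pi$, with

$$a_k=2+\frac{4(-1)^k}{(k+1)(k+2)}+\frac4{(2k+1)(2k+2)}+\frac4{2k+1}+\frac{2(k!)^2}{(2k+1)!}.$$

Thus $a_k=12,\ 10/3,\ 10/3,\ 86/35$ for $k=0,\dots,3$. Inserting this in (2.4) gives

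$$c_k=\frac2{a_k}\left[1+\frac{(-1)^k}{(k+1)(k+2)}\right]^2,$$

and (2.2) implies $c_k\le1$.

For equal lepton chemical potentials, the fast Standard Model reactions and hypercharge neutrality give, with densities in units of $T^2/6$,

$$B=-4\mu_\ell,\qquad L=9\mu_\ell-3\mu_{H_1},\qquad7\mu_{H_1}+\mu_{H_2}=4\mu_\ell .$$

We define $\chi_0=(L-B)/[6(\mu_\ell+\mu_{H_2})]$.

- If $\mu_{H_2}=\mu_{H_1}$, then $B=\frac8{23}(B-L)$ and $\chi_0=23/18$. Since $\mathbf v$ is flavor universal, $\chi_B=(8/23)^2\chi_0=32/207$.
- If $\lambda_5\to0$, the $H_2$ number $4\mu_{H_2}$ equals $L-B$. Then $B=\frac{25}{79}(B-L)$ and $\chi_0=79/156$.

### A.2 Density of the decaying particle

The BE is $n'=-\kappa D\,(n-n_{eq})$, with $D=zK_1(z)/K_2(z)$ and $n(0)=0$. Use $G=\int_0^zD\,dz$ as the time variable, and define

$$r=-\frac{dn}{dG}=-\frac{n'}D,\qquad q=-\frac{dn_{eq}}{dG}=\frac{n_{eq}}z .$$

The function $q$ is decreasing. Because $D/z$ increases and $D/z^2$ decreases, $2\le zD/G\le3$. With $\xi=G-G'$, the solution is

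$$n=\int_0^GdG'\,\kappa e^{-\kappa\xi}\,n_{eq}(G'),\qquad r=\rho-\kappa e^{-\kappa G}n_{eq}(G),\tag{A.4}$$

where

$$\rho=\int_0^GdG'\,\kappa^2e^{-\kappa\xi}\left[n_{eq}(G')-n_{eq}(G)\right]\le\int_0^GdG'\,\kappa e^{-\kappa\xi}q(G').\tag{A.5}$$

The functions involved take the following values. The last row is defined after Eq. (A.7).

| $z$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 10 | 12 | 16 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $D$ | .370 | 1.10 | 1.96 | 2.87 | 3.81 | 4.77 | 5.73 | 6.71 | 8.67 | 10.6 | 14.6 | 18.6 |
| $G$ | .135 | .856 | 2.38 | 4.79 | 8.13 | 12.4 | 17.7 | 23.9 | 39.3 | 58.6 | 109 | 175 |
| $10^3n_{eq}$ | 812 | 508 | 277 | 139 | 66.4 | 30.5 | 13.6 | 5.93 | 1.08 | .186 | .005 | .0001 |
| $R$ | 73 | 86 | 100 | 114 | 129 | 143 | 150 | 137 | 126 | 123 | 130 | 144 |

We need two moments, $m_0=\int n_{eq}\,dG=3\pi/4$ and $m_1=\int G\,n_{eq}\,dG<11.5$, and five maxima:

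$$Gn_{eq}<0.70,\quad G^2n_{eq}<4.75,\quad Gq<0.232,\quad G^2q<0.89,\quad G^3q<10.8 .$$

The maxima lie near $z=3.5,\ 5.9,\ 2.5,\ 4.9$ and $7.0$, respectively.

*Pointwise bounds.* The bracket in (A.5) is at most $n_{eq}(G')$ and also at most $\xi\,q(G')$. We multiply (A.5) by

$$G=\xi+G',\qquad G^2=\xi^2+2G'\xi+G'^2,\qquad G^3=\xi^2G+2G'\xi^2+3G'^2\xi+G'^3 .$$

Each term is bounded with one of $\kappa\xi e^{-\kappa\xi}\le1/e$, $\ \kappa^2\xi^2e^{-\kappa\xi}\le4/e^2$, or $\int\kappa e^{-\kappa\xi}d\xi=\int\kappa^2\xi e^{-\kappa\xi}d\xi=1$. This eliminates $\kappa$:

$$G\rho\le\frac{1-n_{eq}}e+\max Gq\le0.60,\tag{A.6}$$

$$\begin{aligned}G^2\rho&\le\tfrac4{e^2}m_0+2\max Gn_{eq}+\max G^2q\le3.57,\\ G^3\rho&\le\tfrac4{e^2}(m_0G+2m_1)+3\max G^2n_{eq}+\max G^3q\le1.276\,G+37.5 .\end{aligned}\tag{A.7}$$

The negative part of $r$ is at most $n_{eq}/(eG)$, so the three final bounds also hold for $|r|$.

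The first gives $|n'|\le1.8/z$. Using $G\ge0.134\,z^2$ for $z\ge1$, the second gives $|n'|\le80/z^3$. The last two give

$$z^4|n'|\le R\equiv z^4D\,\min\left\{\frac{3.57}{G^2},\ \frac{1.276\,G+37.5}{G^3}\right\}.$$

On $z\le20$, the largest value of $R$ is 154, at $z\simeq6.8$ where the two branches cross. This gives the pointwise part of (2.9).

*Integral bound.* The difference $n-n_{eq}$ changes sign once, so $n$ first rises and then falls. While it rises, (A.4) gives

$$\int z^2n'^2dz\le\max\left(\frac{z^2Dn_{eq}^2}G\right)\int\kappa^2Ge^{-2\kappa G}dG\le\tfrac34\max\left(zn_{eq}^2\right)<0.52 .$$

While it falls, $z^2|n'|\le1.34\min(z,4.55)$. This follows from the first inequality in (A.6) for $z\le4.55$, and from the $G^2$ bound beyond.

Equation (A.4) also gives $Gn\le m_0/e+\max Gn_{eq}<1.57$. The total decrease of $n$ after a time $z$ is therefore at most $\min(1,1.57/G)$. Integrating by parts, the falling stage contributes

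$$\int z^2n'^2dz\le1.34\int_0^{4.55}\min\left(1,\frac{1.57}G\right)dz<4.76 .\tag{A.8}$$

The two stages add up to less than 5.3, which completes (2.9).

*Lower bound.* Using $\xi\le G$ in (A.4),

$$-n'\ge\kappa D\left[\kappa e^{-\kappa G}\int_0^zn_{eq}D\,dz'-n_{eq}\right].\tag{A.9}$$

The standard Bessel-ratio bounds [13] are $\sqrt{z^2+9/4}-3/2\le D\le\sqrt{z^2+1}-1$. They imply $D\ge z-3/2$, and $G\le(z-1)^2/2+2$ for $z\le28$. For $z\ge18$, the integral in (A.9) equals $3\pi/4$ to better than $10^{-4}$, and $n_{eq}<10^{-6}$. This gives the bound $-n'\ge2.35\,\kappa^2\omega$ used for both examples.
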